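\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\hra}{\hookrightarrow}

\begin{document}

\title[Smoothing cobordism cycles by blowing up graphs]{Smoothing low-dimensional cobordism cycles\\ by blowing up graphs}
\author{Claude}
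\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huang's theorem that the algebraic cobordism group $\Omega_d(X)$ of a smooth projective variety in characteristic $0$ is generated by classes of smooth closed subvarieties if $2d<\dim(X)$. The main observation is that blowing up the graph of a morphism to $X$ raises the codimension of its critical locus. The proof uses neither the Koll\'ar--Voisin smoothing theorem for Chow groups nor their resolution theorem for complete bundle-sections, and it gives a new proof of the former.
\end{abstract}

\maketitle

\section{Introduction}

The base field $k$ has characteristic $0$ and is otherwise arbitrary. Varieties are equidimensional, but need not be connected.

\subsection{The smoothing problem}

A cycle class on a smooth projective variety $X$ of dimension $n$ is \textit{smoothable} if it is a $\bbZ$-linear combination of classes of smooth closed subvarieties. Borel and Haefliger \cite{BH} asked whether all algebraic classes in singular homology have this property. Hartshorne, Rees and Thomas \cite{HRT} found counterexamples on Grassmannians, and Benoist \cite[Theorem 0.3]{Ben} showed that, for infinitely many $d$, non-smoothable $d$-cycles already exist when $n=2d$.

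In the range $2d<n$ the answer is positive, even modulo rational equivalence. This was proved by Hironaka \cite{Hir} for $d\leq 3$, by Hironaka and Kleiman \cite{Hir,Kle} with rational coefficients, and by Koll\'ar and Voisin in general.

\begin{thm}[{\cite[Theorem 1.2]{KV}}]
\label{thm: KV}
If $X$ is a smooth projective variety over $k$ and $2d<\dim(X)$, then the classes of smooth closed subvarieties generate $\CH_d(X)$.
\end{thm}

Huang \cite[Theorem 1.2]{Huang} lifted this result to the algebraic cobordism of Levine and Morel \cite{LM}. Our purpose is to give a simpler proof of Huang's theorem.

\begin{thm}[Theorem \ref{thm: main}]
\label{thm: main intro}
If $X$ is a smooth projective variety over $k$ and $2d<\dim(X)$, then the abelian group $\Omega_d(X)$ is generated by the classes $[Z\hra X]$ of smooth closed subvarieties of dimension $d$.
\end{thm}

The natural map $\Omega_d(X)\ra\CH_d(X)$ is onto by resolution of singularities, so Theorem \ref{thm: main intro} implies Theorem \ref{thm: KV}. As we use no result of \cite{KV}, we obtain a new proof of that theorem too.

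\subsection{The strategy of Koll\'ar, Voisin and Huang}

Koll\'ar and Voisin show that Chow groups are generated by \textit{flat} pushforwards of products of divisors \cite[Theorem 1.6]{KV}, and they smooth such classes by a general position argument. Their starting point is the blow-up of $Y\times X$ along the graph of a morphism $\phi:Y\ra X$. This blow-up is flat over $X$ when $\phi$ is finite and $\dim(Y)=n-1$ \cite[Lemma 3.8]{KV}, which lets them push their classes forward from smooth hypersurfaces. They pass from hypersurfaces to smooth complete bundle-sections (zero loci of transverse sections of vector bundles), and then to blow-ups with such centers. The hardest step is their ``cbs resolution theorem'' \cite[Theorem 1.9]{KV}: a sequence of these blow-ups turns any smooth subvariety of dimension $<n/4$ into a component of a smooth complete bundle-section. The expositions \cite{Kol,Bourbaki} take the same route.

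The proof in \cite{Huang}, which is the only earlier proof of Theorem \ref{thm: main intro} known to us, quotes the cbs resolution theorem and establishes the three pushforward statements in cobordism. For this it develops relations between Chern and Segre classes, and it uses the theorems $\Omega^*(k)\cong\bbL^*$ and $\Omega^*\otimes_{\bbL^*}\bbZ\cong\CH^*$ of Levine and Morel, where $\bbL^*$ is the Lazard ring. A further double induction \cite[Proposition 4.2]{Huang} removes the coefficients in $\bbL^*$ that appear when line bundles are replaced by very ample ones.

\subsection{Iterating the blow-up of the graph}

We keep the first and last ingredients of Koll\'ar and Voisin, namely the blow-up of a graph and general position, and we remove everything in between. Instead of asking that $\phi:Y\ra X$ be flat, we keep track of the closed set $\Crit(\phi)\subset Y$ of points where $\phi$ is not smooth.

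\begin{thm}[Theorem \ref{thm: structure}]
\label{thm: structure intro}
Let $X$ be a smooth projective variety over $k$, and fix $d,m\geq 0$. The group $\Omega_d(X)$ is generated by classes $\phi_*(c_1(L_1)\cdots c_1(L_s))$, where $Y$ is smooth and projective, the $L_i$ are line bundles on $Y$, and $\phi:Y\ra X$ is smooth outside a closed subset of codimension at least $m$ in $Y$.
\end{thm}

For $m=0$ there is no condition on $\phi$, and the usual generators of $\Omega_d(X)$ suffice. Given an \textit{arbitrary} $\phi$, let $Y'$ be the blow-up of its graph and let $\phi':Y'\ra X$ be the projection. Away from the exceptional divisor $E$, the map $\phi'$ is a product projection. On $E$, it is a projective bundle $E\ra Y$ followed by $\phi$. A critical point of $\phi'$ must therefore lie both on $E$ and over $\Crit(\phi)$, so we gain one in codimension. On the other hand, multiplication by $n$ divisor classes on $Y'$ recovers any class pushed forward from $Y$, up to a fixed unit of $\Omega^0(X)$. Theorem \ref{thm: structure intro} follows by induction on $m$.

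To deduce Theorem \ref{thm: main intro}, take $m=d+1$. A finite difference identity with integer coefficients reduces us to very ample $L_i$. A general $d$-dimensional complete intersection in $Y$ then misses $\Crit(\phi)$, and $\phi$ embeds it in $X$ if $2d<n$.

The gain in codimension is the point that we believe to be new. Computing a pushforward on the blow-up of the graph is the idea of \cite[Proposition 3.7]{KV}, which was adapted to cobordism in \cite[Section 3.3]{Huang}. Improving the position of a cycle by repeating one construction is familiar from Chow's moving lemma and from \cite{Hir}. The final dimension count is the generic projection argument of \cite{Hir} and \cite[Proposition 2.1]{KV}, arranged as in \cite[Section 1]{Bourbaki}.

\subsection{Organization of the article}

Section \ref{sec: background} lists the basic properties of $\Omega^*$ that we take from \cite{LM}, and derives two lemmas from them. Theorem \ref{thm: structure intro} is proved in Section \ref{sec: pushforwards}, and Theorem \ref{thm: main intro} in Section \ref{sec: smoothing}.

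\section{Background on algebraic cobordism}
\label{sec: background}

\subsection{Standard properties}

In this section, all varieties are smooth and projective. Algebraic cobordism is a contravariant functor $X\mapsto\Omega^*(X)$ to commutative graded rings. We set $\Omega_d(X)\coloneqq\Omega^{\dim(X)-d}(X)$. A morphism $f:Y\ra X$ induces a functorial pushforward $f_*:\Omega_d(Y)\ra\Omega_d(X)$, and the class $[Y\ra X]\coloneqq f_*(1)$ is additive for disjoint unions. A line bundle $L$ on $X$ has a class $c_1(L)\in\Omega^1(X)$, compatible with pullbacks. Projective bundles parametrize quotients of rank one.

We use the following facts. The first four hold because $\Omega^*$ is an oriented cohomology theory \cite[Section 1.1 and Theorem 1.2.6]{LM}, and the fifth is \cite[Lemma 2.5.11]{LM}.

\begin{enumerate}[label=\textbf{(P\arabic*)}, ref=(P\arabic*), leftmargin=*]
\item\label{P: projection} One has $f_*(f^*\alpha\cdot\beta)=\alpha\cdot f_*\beta$ for $\alpha\in\Omega^*(X)$ and $\beta\in\Omega^*(Y)$.

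\item\label{P: base change} If $\rho:P\ra X$ is smooth and $f:Y\ra X$ is any morphism, then $f^*\rho_*=pr_{Y*}\,pr_P^*$, where $pr_Y$ and $pr_P$ are the projections of $Y\times_XP$.

\item\label{P: bundle} If $V$ is a vector bundle of rank $r\geq 1$ on $X$ and $\zeta\coloneqq c_1(\cO_{\bbP(V)}(1))$, then $1,\zeta,\dots,\zeta^{r-1}$ is a basis of $\Omega^*(\bbP(V))$ over $\Omega^*(X)$.

\item\label{P: c1} If $D\subset X$ is a smooth divisor, then $c_1(\cO_X(D))=[D\hra X]$. There is a series $F\in\Omega^*(k)[[x,y]]$ with $F(x,0)=x$ such that $c_1(L\otimes M)=F(c_1(L),c_1(M))$ for all line bundles $L,M$.

\item\label{P: generators} The abelian group $\Omega_d(X)$ is generated by the classes $[Y\ra X]$, where $Y$ is smooth and projective of dimension $d$ and the morphism is arbitrary.
\end{enumerate}

By \ref{P: generators}, we have $\Omega^i(X)=0$ for $i>\dim(X)$. In particular, classes in $\Omega^i(X)$ with $i>0$ are nilpotent.

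\subsection{Two lemmas on first Chern classes}

The first lemma is the counterpart of the classical relation $(1-[H])^{\dim(Y)+1}=0$ satisfied by a line bundle $H$ in $K_0(Y)$.

\begin{lem}
\label{lem: very ample}
For every line bundle $L$ on a smooth projective variety $Y$, the class $c_1(L)\in\Omega^1(Y)$ is a $\bbZ$-linear combination of first Chern classes of very ample line bundles.
\end{lem}

\begin{proof}
Choose a line bundle $H$ such that $L\otimes H^{\otimes j}$ is very ample for all $j\geq 1$, and set $r\coloneqq\dim(Y)+1$. Let $S$ be the operator $g(x,y)\mapsto g(F(x,y),y)$ on $R\coloneqq\Omega^*(k)[[x,y]]$. It commutes with multiplication by $y$, and $(1-S)R\subseteq yR$ because $F(x,0)=x$. Hence $(1-S)^r(x)\in y^rR$.

Now substitute $x=c_1(L)$ and $y=c_1(H)$. Then $y^r$ becomes $0$, and $S^j(x)$ becomes $c_1(L\otimes H^{\otimes j})$ by \ref{P: c1}. Expanding $(1-S)^r$ gives
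\begin{equation*}
c_1(L)=\sum_{j=1}^{r}(-1)^{j-1}\binom{r}{j}\,c_1(L\otimes H^{\otimes j}).\qedhere
\end{equation*}
\end{proof}

The second lemma concerns a class whose image in the Chow ring is $1$. It is a standard consequence of \cite[Theorem 1.2.19]{LM}, but it also has a direct proof.

\begin{lem}
\label{lem: unit}
Let $V$ be a vector bundle of rank $r\geq1$ on a smooth projective variety $X$. Let $\rho:P\coloneqq\bbP(V)\ra X$ be the projection, and let $\zeta\coloneqq c_1(\cO_P(1))$. Then $u\coloneqq\rho_*(\zeta^{r-1})$ is a unit of $\Omega^0(X)$.
\end{lem}

\begin{proof}
Let $p_1,p_2:P\times_XP\ra P$ be the projections, and let $\delta:P\ra P\times_XP$ be the diagonal. By \ref{P: bundle} for the projective bundle $p_1$, we can write
\begin{equation*}
\delta_*(1)=\sum_{i=0}^{r-1}p_1^*a_i\cdot p_2^*\zeta^i\quad\text{with } a_i\in\Omega^{r-1-i}(P).
\end{equation*}
Applying $p_{1*}$ and using \ref{P: projection} and \ref{P: base change}, we get $1=\sum_i a_i\cdot\rho^*\rho_*(\zeta^i)$. The $a_i$ with $i<r-1$ are nilpotent, so $a_{r-1}\cdot\rho^*u$ is a unit, and hence so is $\rho^*u$. Write the inverse of $\rho^*u$ as $\sum_{i<r}\rho^*b_i\cdot\zeta^i$ with $b_i\in\Omega^{-i}(X)$. Comparing the coefficients of $1$ in the basis of \ref{P: bundle} gives $b_0u=1$.
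\end{proof}

\section{Pushforwards with small critical locus}
\label{sec: pushforwards}

Fix a smooth projective variety $X$ of dimension $n$.

\subsection{A filtration of algebraic cobordism}

For a morphism $\phi:Y\ra X$ from a smooth variety, $\Crit(\phi)$ is the closed set where the differential $d\phi$ is not surjective. Its complement is the smooth locus of $\phi$. The empty set has infinite codimension.

\begin{Def}
\label{def: filtration}
For $d,m\geq 0$, let $\Omega_d(X)_{(m)}\subseteq\Omega_d(X)$ be the subgroup generated by the classes
\begin{equation}
\label{eq: generator}
\phi_*\big(c_1(L_1)\cdots c_1(L_s)\big),
\end{equation}
where $s\geq 0$, the variety $Y$ is smooth and projective of dimension $d+s$, the $L_i$ are line bundles on $Y$, and $\phi:Y\ra X$ is a morphism such that $\Crit(\phi)$ has codimension at least $m$ in $Y$.
\end{Def}

\subsection{Blowing up the graph}

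Assume that $n\geq 1$. Let $\rho:P\coloneqq\bbP(T_X^\vee)\ra X$ be the bundle of tangent directions of $X$, and set
\begin{equation*}
\zeta\coloneqq c_1(\cO_P(1)),\qquad u\coloneqq\rho_*(\zeta^{n-1})\in\Omega^0(X).
\end{equation*}
The class $u$ depends only on $X$, and it is a unit by Lemma \ref{lem: unit}.

\begin{prop}
\label{prop: graph}
Let $\phi:Y\ra X$ be a morphism from a smooth projective variety. Let $Y'$ be the blow-up of $Y\times X$ along the graph of $\phi$, with exceptional divisor $E$ and projections $p:Y'\ra Y$ and $\phi':Y'\ra X$.
\begin{enumerate}
\item If $\Crit(\phi)$ has codimension at least $m$ in $Y$, then $\Crit(\phi')$ has codimension at least $m+1$ in $Y'$.
\item For every $\alpha\in\Omega^*(Y)$, we have
\begin{equation*}
\phi'_*\big(p^*\alpha\cdot c_1(\cO_{Y'}(-E))^{n-1}\cdot c_1(\cO_{Y'}(E))\big)=u\cdot\phi_*\alpha.
\end{equation*}
\end{enumerate}
\end{prop}

\begin{proof}
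The graph is a smooth subvariety isomorphic to $Y$, with conormal bundle $\phi^*T_X^\vee$. So $Y'$ is smooth and projective, and $E=\bbP(\phi^*T_X^\vee)=Y\times_XP$. We name the projections of this fiber product as follows.
\begin{equation*}
\begin{tikzcd}
E \ar[r,"\psi"] \ar[d,"\pi"'] \ar[dr,phantom,"\square"] & P \ar[d,"\rho"]\\
Y \ar[r,"\phi"'] & X
\end{tikzcd}
\end{equation*}
The inclusion $j:E\hra Y'$ satisfies
\begin{equation}
\label{eq: restrictions}
p\circ j=\pi,\qquad \phi'\circ j=\phi\circ\pi,\qquad j^*\cO_{Y'}(-E)\cong\psi^*\cO_P(1).
\end{equation}

(1) The complement $Y'\setminus E$ is an open subset of $Y\times X$ on which $\phi'$ is the second projection, so $\phi'$ is smooth there. Let $e\in E$ be a point with $\pi(e)\notin\Crit(\phi)$. As $\pi$ is smooth, the differential of $\phi'\circ j=\phi\circ\pi$ is surjective at $e$. A fortiori, so is that of $\phi'$. Therefore
\begin{equation*}
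\Crit(\phi')\subseteq\pi^{-1}(\Crit(\phi))\subseteq E.
\end{equation*}
The set $\pi^{-1}(\Crit(\phi))$ has codimension at least $m$ in the divisor $E$, hence at least $m+1$ in $Y'$.

(2) We have $c_1(\cO_{Y'}(E))=j_*(1)$ by \ref{P: c1}, and $\pi_*\psi^*(\zeta^{n-1})=\phi^*u$ by \ref{P: base change}. Using (\ref{eq: restrictions}) and \ref{P: projection}, we find that the left-hand side equals
\begin{equation*}
\phi'_*j_*\big(\pi^*\alpha\cdot\psi^*\zeta^{n-1}\big)
=\phi_*\big(\alpha\cdot\pi_*\psi^*\zeta^{n-1}\big)
=\phi_*(\alpha\cdot\phi^*u)
=u\cdot\phi_*\alpha.\qedhere
\end{equation*}
\end{proof}

\begin{thm}
\label{thm: structure}
For every smooth projective variety $X$ and all $d,m\geq 0$, we have
\begin{equation*}
\Omega_d(X)=\Omega_d(X)_{(m)}.
\end{equation*}
\end{thm}

\begin{proof}
The case $m=0$ follows from \ref{P: generators}. If $n=0$, all critical loci are empty and there is nothing more to prove. If $n\geq 1$, Proposition \ref{prop: graph} applied to $\alpha=c_1(L_1)\cdots c_1(L_s)$ shows that
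\begin{equation*}
u\cdot\Omega_d(X)_{(m)}\subseteq\Omega_d(X)_{(m+1)}.
\end{equation*}
Since $u$ is a unit of $\Omega^0(X)$, we have $u\cdot\Omega_d(X)=\Omega_d(X)$. The theorem follows by induction on $m$.
\end{proof}

\begin{rem}
Although we do not need them, the structure theorems of \cite{KV,Huang} follow by taking $m=n$. Indeed, if $\Crit(\phi)$ has codimension at least $n$, then every fiber of $\phi$ has dimension at most $\dim(Y)-n$, so $\phi$ is flat because $X$ and $Y$ are smooth. With Lemma \ref{lem: very ample}, this shows that $\Omega_d(X)$ is generated, for every $d$, by flat pushforwards of products of first Chern classes of very ample line bundles. This is \cite[Theorem 4.3]{Huang}, and passing to Chow groups gives \cite[Theorem 1.6]{KV}.
\end{rem}

\section{General complete intersections and smoothability}
\label{sec: smoothing}

It remains to smooth the generators of $\Omega_d(X)_{(d+1)}$. This is the only step where the inequality $2d<n$ is used.

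\begin{prop}
\label{prop: general position}
Let $\phi:Y\ra X$ be a morphism of smooth projective varieties, with $\dim(Y)=d+s$ and $\dim(X)=n>2d$. Assume that $\Crit(\phi)$ has codimension at least $d+1$, and let $L_1,\dots,L_s$ be very ample line bundles on $Y$. Then there is a smooth closed subvariety $Z\subset Y$ of dimension $d$ such that $\phi|_Z$ is a closed embedding and
\begin{equation*}
\phi_*\big(c_1(L_1)\cdots c_1(L_s)\big)=[\phi(Z)\hra X]\ \text{in}\ \Omega_d(X).
\end{equation*}
\end{prop}

\begin{proof}
Let $A$ be the affine space $\prod_{i=1}^sH^0(Y,L_i)$. For $\sigma=(\sigma_1,\dots,\sigma_s)\in A$, let $Z_i\subset Y$ be the zero scheme of $\sigma_1,\dots,\sigma_i$, and put $Z\coloneqq Z_s$. We claim that for general $\sigma$, each $Z_i$ is smooth of codimension $i$ and $\phi|_Z$ is a closed embedding. These properties can be checked over an algebraic closure $\bar k$, and every dense open subset of $A_{\bar k}$ contains a $k$-point because $k$ is infinite. So we may assume that $k=\bar k$ while proving the claim.

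The assertion on the $Z_i$ is Bertini's theorem. Set $U\coloneqq Y\setminus\Crit(\phi)$ and $N\coloneqq d+s$, so that $U\ra X$ is smooth of relative dimension $N-n$. Consider three families of finite subschemes of $Y$.
\begin{enumerate}[label=(\alph*)]
\item The points of $\Crit(\phi)$. This family has dimension at most $N-d-1<s$.
\item The pairs of distinct points of $U$ with the same image in $X$. This family is parametrized by an open subset of $U\times_XU$, of dimension at most $2N-n<2s$.
\item The subschemes of length $2$ given by a point $y\in U$ and a line in $\ker(d\phi_y)$. This family has dimension at most $N+(N-n-1)<2s$.
\end{enumerate}
Thus each family consists of subschemes of some length $\ell\leq 2$ and has dimension less than $\ell s$. For such a subscheme $\xi$, the restriction maps $H^0(Y,L_i)\ra H^0(\xi,L_i|_\xi)$ are onto, since the $L_i$ are very ample. So the condition $\xi\subset Z$ defines a linear subspace of codimension $\ell s$ in $A$. For each family, the incidence variety $\{(\xi,\sigma):\xi\subset Z\}$ therefore has dimension less than $\dim(A)$, and it does not dominate $A$.

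Hence a general $Z$ contains no member of these families. By (a) it lies in $U$, and then by (b) and (c) the morphism $\phi|_Z$ is injective on closed points and on tangent spaces. Being proper, it is a closed embedding. This proves the claim.

Choose $\sigma\in A(k)$ as in the claim. Each $Z_i$ is a smooth divisor in $Z_{i-1}$ with associated line bundle $L_i|_{Z_{i-1}}$, so \ref{P: c1} and \ref{P: projection} give $[Z_i\hra Y]=c_1(L_i)\cdot[Z_{i-1}\hra Y]$. Thus $c_1(L_1)\cdots c_1(L_s)=[Z\hra Y]$, and we conclude by applying $\phi_*$.
\end{proof}

\begin{thm}
\label{thm: main}
Let $X$ be a smooth projective variety over $k$, and let $d$ be an integer with $2d<\dim(X)$. Then every class in $\Omega_d(X)$ is a $\bbZ$-linear combination of classes $[Z\hra X]$, where $Z\subset X$ is a smooth irreducible closed subvariety of dimension $d$.
\end{thm}

\begin{proof}
The group vanishes if $d<0$, so let $d\geq 0$. By Theorem \ref{thm: structure}, it is generated by the classes (\ref{eq: generator}) for which $\Crit(\phi)$ has codimension at least $d+1$. Applying Lemma \ref{lem: very ample} to each factor $c_1(L_i)$ and expanding the product, we may assume that all the $L_i$ are very ample. By Proposition \ref{prop: general position}, each such generator is the class of a smooth closed subvariety of $X$, which is the sum of the classes of its connected components.
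\end{proof}

\end{document}
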